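\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fl}{Fl}
\newcommand{\sharpP}{\#\mathsf{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Which quantum Littlewood--Richardson coefficients are classical?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far positive rules for Schubert structure constants carry over to the equivariant quantum cohomology of flag varieties. Under a condition on descents, a quantum coefficient is a single classical one, which places the corresponding Gromov--Witten invariants in $\sharpP$. In the other direction, for every degree given by a Motzkin path, we decide whether the equivariant three-point invariants are a fixed linear combination of classical ones obtained by removing descents. They are exactly when no two adjacent entries of the degree are nonzero. A positive rule in all degrees is not obtained.
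\end{abstract}

\maketitle

\section{Introduction}

The equivariant quantum Giambelli formula of Anderson and Chen \cite{AC} turns multiplication in $QH_T^*\Fl(n)$ into multiplication of polynomials. The structure constants $c_{u,v}^{w,d}(t)$ are Graham-positive \cite{Mi,AC}, and one would like a rule that exhibits this positivity.

In degree zero, and without equivariant parameters, such rules have just been found by Spink and Tewari \cite{ST}, Lam \cite{La}, and Hodges and Yin \cite{HY}. The last of these shows that Schubert structure constants lie in $\sharpP$: they count strings of polynomial length that pass a polynomial-time test. For Grassmannians, Buch, Kresch, and Tamvakis \cite{BKT} showed that quantum coefficients are classical ones. It is natural to hope that a similar reduction carries the new rules over to all quantum coefficients of flag varieties.

This article falls short of that goal. We prove a reduction in a range of cases, and then prove that its most direct extension does not exist.

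Write a degree as $d=(d_1,\ldots,d_{n-1})$, with $d_0=d_n=0$ and $|d|=\sum d_i$. A \emph{component} of $d$ is a maximal interval of indices on which $d_i>0$. Let $w_\circ$ be the longest permutation.

\begin{theorem}\label{t:reduce}
Suppose that for each component $C$ of $d$, at least one of $u$, $v$, $w_\circ w$ has at most one descent in $C$. Then a polynomial-time algorithm either shows that $c_{u,v}^{w,d}(t)=0$, or finds $u',v',w'\in S_n$ with
\[
 c_{u,v}^{w,d}(t)=c_{u',v'}^{w',0}(t).
\]
\end{theorem}

\begin{corollary}\label{c:count}
The ordinary Gromov--Witten invariants covered by Theorem~\ref{t:reduce} lie in $\sharpP$. On partial flag varieties of type $A$, so do the three-point invariants for which either one class is a Schubert class pulled back from a Grassmannian, or no two consecutive entries of the degree are nonzero.
\end{corollary}

Theorem~\ref{t:reduce} is a small refinement of work of Leung and Li \cite{LL}. They found the degree-lowering identities used here, a quantum form of Knutson's descent cycling \cite{Kn}, and treated the case of a Grassmannian permutation. The equivariant identities are due to Huang and Li \cite{HL}. We include a short geometric proof of them.

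To state the main result, let $X=\Fl(n)$, and let $\Phi_d$ be the equivariant three-point invariant of degree $d$, viewed as a trilinear form on $H_T^*X$. For $a,b,c\in S_n$, divided differences give a \emph{classical form}
\[
 \Psi_{a,b,c}(f_1,f_2,f_3)=\int_X \partial_a f_1\cdot\partial_b f_2\cdot\partial_c f_3 ,
\]
of \emph{length} $\ell(a)+\ell(b)+\ell(c)$. On Schubert classes, each value of $\Psi_{a,b,c}$ is zero or a single classical structure constant. The classical forms of length $2|d|$ are those with the same homogeneous degree as $\Phi_d$.

Call $d$ a \emph{Motzkin degree} if $|d_k-d_{k-1}|\le 1$ for $1\le k\le n$. Every degree with entries $0$ and $1$ is of this kind, as is $(1,2,3,\ldots,3,2,1)$.

\begin{theorem}\label{t:main}
For a Motzkin degree $d$, the following are equivalent.
\begin{enumerate}
\item $\Phi_d$ is a rational linear combination of classical forms of length $2|d|$.
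\item $\Phi_d$ is a single classical form of length $2|d|$.
\item No two adjacent entries of $d$ are nonzero.
\end{enumerate}
\end{theorem}

Thus no formula of this shape, even with signs, computes the equivariant coefficients of $q_kq_{k+1}$ for all triples of classes. Proposition~\ref{p:ordinary} gives a version in ordinary cohomology. Neither result excludes reductions that pass to a larger flag variety or depend on the three permutations.

The proof compares two subvarieties of $X^3$. Three points on a curve of degree $d$ sweep out the closure of one orbit, whose equivariant class is nonzero along that orbit. A classical form is supported on triples that lie close to a common flag, and the triangle inequality keeps the orbit away from these.

\section{Background and notation}

\subsection{Schubert classes}
We work over $\CC$, with $G=GL_n$, diagonal torus $T$, and $N=\binom n2=\dim X$. The Schubert classes $\sigma_u$, of codimension $\ell(u)$, form a basis of $H_T^*X$ over $\Lambda=H_T^*(\mathrm{pt})$. Let $\tilde\sigma_u$ be the class of the translate of the corresponding Schubert variety by $w_\circ$. The classes $\tilde\sigma_{w_\circ u}$ form the dual basis.

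Let $\pi_i\colon X\to X_i$ forget the $i$-dimensional subspace of a flag, and put $\partial_i=\pi_i^*\pi_{i*}$. If $i$ is a descent of $u$, then $\partial_i\sigma_u=\sigma_{us_i}$. Otherwise $\sigma_u$ is pulled back from $X_i$. The same holds for $\tilde\sigma_u$. Composing along a reduced word defines $\partial_a$.

Write $\dist(F,F')$ for the length of the relative position of two flags. In a basis adapted to both, it counts the pairs of basis vectors that the two flags order differently. It is also the least number of steps from $F$ to $F'$ that change one subspace at a time, so it satisfies the triangle inequality.

\subsection{Spaces of maps}
Let $M_d$ be the space of maps $\PP^1\to X$ of degree $d$, so that the $k$th tautological subbundle has degree $-d_k$. It is smooth and irreducible of dimension $N+2|d|$, and is dense in the space of three-pointed stable maps. Spaces of maps to partial flag varieties are likewise irreducible \cite{Th,KP}.

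Evaluation at $(p_1,p_2,p_3)=(0,1,\infty)$ gives $\ev\colon M_d\to X^3$. Let $\Gamma_d$ be the closure of the image. Define $\gamma_d\in H_G^*(X^3)$ to be $(\deg\ev)[\Gamma_d]$ if $\ev$ is generically finite, and zero otherwise. Then
\[
 \Phi_d(f_1,f_2,f_3)=\int_{X^3}\gamma_d\cdot(f_1\times f_2\times f_3),
 \qquad
 c_{u,v}^{w,d}(t)=\Phi_d(\sigma_u,\sigma_v,\tilde\sigma_{w_\circ w}).
\]
The form $\Phi_d$ is symmetric. By equivariant Poincar\'e duality, $\Lambda$-trilinear forms on $H_T^*X$ correspond bijectively to classes in $H_T^*(X^3)$.

\subsection{Two cited results}
Hodges and Yin \cite[Theorem~1.1]{HY} prove that the ordinary structure constant $c_{u,v}^w$, as a function of $u,v,w\in S_n$ in one-line notation, belongs to $\sharpP$.

We also use the Peterson--Woodward formula \cite{Wo}. Let $d$ be a degree on $\Fl(n_1,\ldots,n_m;n)$. There is a unique degree $\hat d$ on $X$ such that $\hat d_{n_j}=d_j$ and such that, within each block $n_j<a\le n_{j+1}$, the numbers $\hat d_{a-1}-\hat d_a$ weakly decrease and differ by at most one. Here $n_0=0$ and $n_{m+1}=n$. Let $y$ be the longest permutation that preserves both the blocks and these numbers. For minimal coset representatives $u,v,w$, the ordinary invariants satisfy
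\begin{equation}\label{e:pw}
 \langle\sigma_u,\sigma_v,\sigma_w\rangle_d=\langle\sigma_u,\sigma_v,\sigma_{wy}\rangle_{\hat d}.
\end{equation}

\section{Lowering the degree}

Put $g_i(d)=2d_i-d_{i-1}-d_{i+1}$, and let $e_i$ be the $i$th unit vector.

\begin{lemma}[{cf.~\cite{LL,HL}}]\label{l:move}
Fix $i$ and $0\le s\le3$, and write $g=g_i(d)$. Suppose $f_j$ is pulled back from $X_i$ for each $j>s$.
\begin{enumerate}
\item If $s\le g$, then $\Phi_d(f_1,f_2,f_3)=0$.
\item If $s=g+1\ge2$, then $\Phi_d(f_1,f_2,f_3)=\Phi_{d-e_i}(\partial_if_1,\partial_if_2,f_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ be the space of maps to $X_i$ of degree $\pi_{i*}d$. Each such map carries a rank two bundle $\mathcal G=F_{i+1}/F_{i-1}$. A lift to $M_d$ is a line subbundle $L\subset\mathcal G$ with $\Hom(L,\mathcal G/L)\cong\OO(g)$. For $g\ge-1$ this bundle has no $H^1$, so $M_d\to M'$ is smooth of relative dimension $g+1$.

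Let $Y_s$ parametrize a point of $M'$ together with a line in each of the fibers of $\mathcal G$ at $p_1,\ldots,p_s$. It is irreducible of dimension $\dim M'+s$. Evaluation factors as
\[
 M_d\longrightarrow Y_s\longrightarrow X^s\times X_i^{3-s},
\]
and the invariant depends only on the cycle that $M_d$ defines in the last space. If $s\le g$, then $\dim Y_s<\dim M_d$ and this cycle is zero. This proves (1).

Suppose $s=g+1$. If two lifts $L,L'$ agree at $s$ points, then the map $L'\to\mathcal G/L$ is a section of $\OO(g)$ with $g+1$ zeros, so $L'=L$. Therefore $M_d\to Y_s$ is injective, and since the dimensions agree, it is birational.

Now assume also $s\ge2$. Then $g\ge1$, so $d_i\ge1$, and $g_i(d-e_i)=g-2\ge-1$. The preceding paragraph applies to $M_{d-e_i}$ with $s-2$ lines: the line at $p_3$ if $s=3$, and none if $s=2$. Hence the space of maps in $M_{d-e_i}$, together with arbitrary lines in $\mathcal G$ at $p_1$ and $p_2$, is also birational to $Y_s$. The two cycles in $X^s\times X_i^{3-s}$ therefore agree. Integrating over the two arbitrary lines applies $\partial_i$ to $f_1$ and $f_2$, which proves (2).
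\end{proof}

\section{The three-point cycle in a Motzkin degree}\label{s:cycle}

Let $d$ be a Motzkin degree. Match the up steps of the path $d_0,\ldots,d_n$ with its down steps, as parentheses are matched. This gives $r$ noncrossing \emph{arcs} $(i,j)$, with $1\le i<j\le n$ and distinct endpoints, such that $d_k$ counts the arcs with $i\le k<j$. Thus $|d|=\sum(j-i)$.

Let $z$ be the product of the transpositions $(i\,j)$. Each arc contributes one inversion of its own, and two for each index strictly inside it. Hence
\begin{equation}\label{e:length}
 \ell(z)=\sum\bigl(2(j-i)-1\bigr)=2|d|-r.
\end{equation}

Let $H\cong(SL_2)^r\subset G$ have one factor acting on the coordinate plane of each arc. The $H$-orbit of the standard flag is $(\PP^1)^r$. Let $\varphi\colon\PP^1\to X$ be its diagonal, parametrized so that $\varphi(0)$ is the standard flag and $\varphi(\infty)$ is the coordinate flag of $z$. It has degree $d$. Put
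\[
 \mathbf p=(P_1,P_2,P_3)=(\varphi(p_1),\varphi(p_2),\varphi(p_3))\in X^3 .
\]
Since $SL_2$ is $2$-transitive on $\PP^1$, any two of the $P_j$ are at distance $\ell(z)$. Finally, let $S\subset T$ be the torus defined by $t_i=t_j$ for all arcs $(i,j)$. It commutes with $H$ and fixes $\mathbf p$.

\begin{proposition}\label{p:euler}
The restriction of $\gamma_d$ to $H_S^*(\mathbf p)$ is nonzero.
\end{proposition}

\begin{proof}
The $G$-orbit of $(P_1,P_3)$ has dimension $N+\ell(z)$. The torus $T$ fixes this pair and moves $P_2$ in an orbit of dimension $r$. By \eqref{e:length},
\[
 \dim G\mathbf p\ \ge\ N+\ell(z)+r\ =\ \dim M_d .
\]
But $G\mathbf p\subset\ev(M_d)$, and $M_d$ is irreducible. So $\ev$ is generically finite, and $G\mathbf p$ is a smooth dense open subset of $\Gamma_d$. The restriction of $\gamma_d$ is therefore a positive multiple of the product of the $S$-weights on the normal space to $G\mathbf p$ at $\mathbf p$.

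It remains to see that none of these weights is zero. Each $P_j$ is an $H$-translate of the standard flag, so the weights on $T_{P_j}X$ are the restrictions to $S$ of the negative roots. A root vanishes on $S$ exactly when it joins the endpoints of an arc. The $S$-fixed part of $T_{\mathbf p}X^3$ thus has dimension $3r$, and equals the tangent space to $((\PP^1)^r)^3$. Since $SL_2$ is $3$-transitive on $\PP^1$, the orbit $H\mathbf p$ is open in that variety. So every $S$-fixed tangent vector is tangent to $G\mathbf p$.
\end{proof}

\begin{lemma}\label{l:far}
If two adjacent entries of $d$ are nonzero, then every flag $F$ satisfies
\[
 \dist(F,P_1)+\dist(F,P_2)+\dist(F,P_3)>2|d| .
\]
\end{lemma}

\begin{proof}
Each component $C$ of $d$ lies under one outermost arc $(i,j)$. Let $r_C$ be the number of arcs contained in $[i,j]$, and put $d_C=\sum_{k\in C}d_k$. All three flags $P_1,P_2,P_3$ contain the standard subspaces $\CC^{i-1}$ and $\CC^j$. For any flag $F$, write $F^C$ for the flag it induces on $\CC^j/\CC^{i-1}$.

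A basis adapted to $F$ and $P_k$ induces an adapted basis on each of these subquotients. Counting only the pairs of basis vectors that belong to the same subquotient gives
\[
 \dist(F,P_k)\ge\sum_C\dist(F^C,P_k^C).
\]
As in \eqref{e:length}, the flags $P_1^C,P_2^C,P_3^C$ are at pairwise distance $2d_C-r_C$. Adding three triangle inequalities, we obtain
\begin{equation}\label{e:triangle}
 \sum_{k=1}^3\dist(F^C,P_k^C)\ \ge\ \tfrac32\,(2d_C-r_C).
\end{equation}

If $C$ is a single index, then $d_C=r_C=1$. The left side of \eqref{e:triangle} is an integer, so it is at least $2=2d_C$.

Suppose $C$ has at least two indices. We claim that $2d_C>3r_C$, which makes the right side of \eqref{e:triangle} greater than $2d_C$. If $r_C=1$, this holds because $d_C\ge2$. If $r_C\ge2$, the outermost arc has $j-i\ge2r_C-1$, so $d_C\ge3r_C-2$, and $6r_C-4>3r_C$.

By hypothesis some component has at least two indices. Summing over $C$ proves the lemma.
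\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (3). Then the entries of $d$ are $0$ or $1$, and $g_i(d)=2$ whenever $d_i=1$. Apply Lemma~\ref{l:move}(2) with $s=3$ at each such index in turn. This gives $\Phi_d=\Psi_{z,z,\mathrm{id}}$, which has length $2|d|$. So (3) implies (2), and (2) clearly implies (1).

Now suppose (3) fails. The operator $\partial_i$ is induced by the correspondence $X\times_{X_i}X$, which consists of pairs at distance at most one. Composing these correspondences, we see that the class $\psi_{a,b,c}\in H_T^*(X^3)$ of $\Psi_{a,b,c}$ is supported on the closed set of triples $(F_1,F_2,F_3)$ for which some flag $F$ has
\[
 \dist(F,F_1)\le\ell(a),\qquad \dist(F,F_2)\le\ell(b),\qquad \dist(F,F_3)\le\ell(c).
\]
When the length is $2|d|$, Lemma~\ref{l:far} shows that $\mathbf p$ is not in this set. So every such $\psi_{a,b,c}$ restricts to zero in $H_S^*(\mathbf p)$. By Proposition~\ref{p:euler}, $\gamma_d$ does not, and (1) fails.
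\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduce}]
Put $(u_1,u_2,u_3)=(u,v,w_\circ w)$. We may assume $|d|\le N$, since otherwise the coefficient vanishes for degree reasons. For each component $C$ of the given degree, mark one of the three permutations that has at most one descent in $C$. We lower the degree repeatedly, never changing the marked permutation while working in $C$.

Let $[a,b]$ be a component of the current degree, contained in $C$. Then
\[
 \sum_{i=a}^b g_i(d)=d_a+d_b\ge2 .
\]
So we can find $i\in[a,b]$ such that either $i$ is not a descent of the marked permutation and $g_i(d)\ge1$, or $i$ is its only descent in $C$ and $g_i(d)\ge2$.

Let $s$ be the number of the $u_j$ with a descent at $i$. In the first case $s\le2$, and in the second $s\le3$, so in both $s\le g_i(d)+1$. If $s\le g_i(d)$, the coefficient is zero by Lemma~\ref{l:move}(1) and the symmetry of $\Phi_d$. Otherwise both unmarked permutations have a descent at $i$. By Lemma~\ref{l:move}(2), we may multiply each of them on the right by $s_i$, and replace $d$ by $d-e_i$.

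This step changes descents only at $i-1$, $i$, and $i+1$. None of these indices lies in another component of the original degree, so the markings remain valid. After at most $N$ steps we reach degree zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:count}]
The first statement follows from Theorem~\ref{t:reduce} and \cite{HY}. For partial flag varieties apply \eqref{e:pw}, whose right side is determined in polynomial time.

If one class is pulled back from a Grassmannian, take it to be $\sigma_u$. Then $u$ has at most one descent, and Theorem~\ref{t:reduce} applies.

If no two consecutive $d_j$ are nonzero, then each component of $\hat d$ contains at most one of the indices $n_j$. All descents of $u$ are among these indices, so Theorem~\ref{t:reduce} applies again.
\end{proof}

\section{Further properties}

The obstruction persists without equivariant parameters, for divided differences supported near the degree.

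\begin{proposition}\label{p:ordinary}
Let $d$ be a Motzkin degree with two adjacent nonzero entries. Suppose its arcs lie in an interval $I$ of $m$ integers, and that $n\ge m^2$. Then the ordinary three-point invariant of degree $d$ is not a rational linear combination of the ordinary forms $\Psi_{a,b,c}$ of length $2|d|$ in which $a,b,c$ permute only $I$.
\end{proposition}

\begin{proof}
Write $I=[i+1,i+m]$, and let $X\to X_I$ forget the subspaces of dimensions strictly between $i$ and $i+m$. This is the flag bundle of the rank $m$ bundle $F_{i+m}/F_i$. Put $Z=X\times_{X_I}X\times_{X_I}X$.

Curves of degree $d$ lie in fibers of $X\to X_I$, and the correspondences defining the given $\Psi_{a,b,c}$ are also fiberwise. So all the forms in question are given by classes on $Z$. These are the pullbacks of the corresponding classes in $H^{2\kappa}_{GL_m}(\Fl(m)^3)$, where $\kappa=m(m-1)-2|d|$.

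The ring $H^*Z$ is generated by Chern roots of the three flags, so $H^*(X^3)\to H^*Z$ is surjective. A linear relation among the forms is therefore a relation among the classes on $Z$. By Theorem~\ref{t:main} for $\Fl(m)$, it suffices to show that the pullback is injective in degree $2\kappa$.

By Leray--Hirsch, we need only check that symmetric polynomials of degree at most $\kappa$ in the Chern roots $x_{i+1},\ldots,x_{i+m}$ inject into $H^*X$. Permuting variables gives automorphisms of $H^*X$, so we may use $x_1,\ldots,x_m$ instead. Since $\kappa\le n-m$, the Schur polynomials in question are then distinct Schubert classes.
\end{proof}

Lemma~\ref{l:move} also isolates the cases that a general rule must handle. Applying it as long as possible reduces any nonzero coefficient to one in which
\begin{itemize}
\item $g_i(d)\le1$ for all $i$, and
\item all three of $u$, $v$, $w_\circ w$ have a descent at each $i$ with $g_i(d)=1$.
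\end{itemize}
Each component of such a degree contains at least two indices with $g_i(d)=1$. The smallest case is $d=e_k+e_{k+1}$, with all three permutations descending at both $k$ and $k+1$. There $\Gamma_d$ consists of triples of flags that differ only in the projective plane $\PP(F_{k+2}/F_{k-1})$, where the three points are collinear and the three lines are concurrent. We do not know a positive rule with a polynomial-time test even in this degree.

\end{document}
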